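\documentclass{article}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\U{{\rm U}}
\def\Ort{{\rm O}}
\def\G{{\rm Gr}_{p,q}}
\def\Arg{{\rm Arg}}
\def\phi{\varphi}
\def\epsilon{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\kvadrat{\hfill$\boxtimes$}

\newcounter{punct}
\newcounter{fact}
\def\punct{\stepcounter{punct}\arabic{punct}. }
\def\fact{\stepcounter{fact}\arabic{fact}.}

\begin{document}

\begin{center}
{\large\bf A short proof of the triangle inequality for Jordan angles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Take three subspaces $L,M,N$ of equal dimension in $\R^n$, and write
$\phi,\psi,\theta$ for the vectors of angles of the pairs $(L,M)$,
$(M,N)$, $(L,N)$. By a theorem of Neretin, $\theta-\phi$ is a convex
combination of signed permutations of $\psi$. We deduce this from one
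count of dimensions. The count shows that the phases of a unitary
matrix, when numbered by means of its determinant, are monotone under
perturbations of rank one. The Li--Mathias argument for Lidskii's
theorem then applies to products of reflections.
\end{abstract}

\vspace{12pt}

This note contains an elementary proof of Neretin's analogue \cite{Ner}
of the Lidskii theorem \cite{Lid} for Grassmannians. The proof occupies
Sections 3--7; earlier proofs and borrowed ideas are discussed in
Section 10.

\medskip

{\bf \punct Grassmannians and angles.}
Throughout, $1\le p\le q$ and $n=p+q$. The points of the Grassmannian
$\G$ are the subspaces of dimension $p$ in Euclidean $\R^n$. Given
$L,M\in\G$, the singular value decomposition provides orthonormal bases
$e_j$ of $L$ and $f_j$ of $M$ with
\begin{equation}\label{bases}
\langle e_i,f_j\rangle=\delta_{ij}\cos\phi_j,\qquad
0\le\phi_1\le\dots\le\phi_p\le\pi/2 .
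\end{equation}
The numbers $\phi_j$ are the {\it Jordan angles}. They are determined by
the unordered pair $L,M$, and we put $\Psi[L,M]=(\phi_1,\dots,\phi_p)$.

\medskip

{\bf \punct The theorems.}
Let $W_p$ be the group of signed permutations of the coordinates in
$\R^p$.

\smallskip

{\sc Theorem A.} {\it Every $W_p$-invariant norm $\ell$ on $\R^p$ gives
an $\Ort(n)$-invariant metric $d(L,M)=\ell(\Psi[L,M])$ on $\G$.}

\smallskip

{\sc Theorem B.} {\it For arbitrary $L,M,N\in\G$ put $\phi=\Psi[L,M]$,
$\psi=\Psi[M,N]$, $\theta=\Psi[L,N]$. Then}
$$
\theta\in\phi+{\cal Z},\qquad\mbox{\it where}\quad
{\cal Z}={\rm conv}\,(W_p\,\psi).
$$

{\sc Remark.} Theorem B of \cite{Ner} asks only for some
$\theta^\circ\in\phi+{\cal Z}$ whose cosines are a permutation of those
of $\theta$. We prove the stronger form $\theta^\circ=\theta$, which is
stated in the abstract of \cite{Ner}.

\medskip

{\bf \punct Phases of a unitary matrix.}
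Let $A\in\U(n)$. List all $t\in\R$ for which $e^{it}$ is an eigenvalue
of $A$, with multiplicities, as a nondecreasing sequence
$(\alpha_j)_{j\in\Z}$. Then $\alpha_{j+n}=\alpha_j+2\pi$, and any $n$
consecutive terms give the whole spectrum. The sequence is unique up to
a shift of the index. The sum $\alpha_1+\dots+\alpha_n$ is an argument
of $\det A$, and a shift by one changes it by $2\pi$. So for each real
$s$ with $e^{is}=\det A$ there is exactly one vector $\alpha\in\R^n$
such that $A$ has the eigenvalues $e^{i\alpha_1},\dots,e^{i\alpha_n}$
and
\begin{equation}\label{alcove}
\alpha_1\le\dots\le\alpha_n\le\alpha_1+2\pi,\qquad
\alpha_1+\dots+\alpha_n=s .
\end{equation}
We call this vector $\Arg[A,s]$. Inequalities between vectors are
understood coordinatewise.

\medskip

{\bf \punct Angles as phases.}
Let $R_L$ be the reflection equal to $1$ on $L$ and to $-1$ on $L^\bot$.
We regard it as an element of $\U(n)$. For $\phi\in\R^p$ put
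$$
\widehat\phi=(-\phi_p,\dots,-\phi_1,\,
\underbrace{0,\dots,0}_{q-p},\,\phi_1,\dots,\phi_p)\in\R^n .
$$

{\sc Lemma \fact} {\it If $\phi=\Psi[L,M]$, then
$\Arg[R_LR_M,0]=2\widehat\phi$.}

\smallskip

{\sc Proof.} By (\ref{bases}), the spaces $E_j={\rm span}(e_j,f_j)$ are
mutually orthogonal and invariant under $R_L$ and $R_M$. If $\phi_j>0$,
then $E_j$ is a plane, on which $R_L,R_M$ are the reflections in two
lines at the angle $\phi_j$. Their product is a rotation with the
eigenvalues $e^{\pm2i\phi_j}$. On the remaining $E_j$ and on
$(L+M)^\bot$ we have $R_LR_M=1$. Thus $2\widehat\phi$ gives the
spectrum. It satisfies (\ref{alcove}) with $s=0$, because
$\phi_p\le\pi/2$. \kvadrat

\medskip

{\bf \punct Monotonicity of phases.}
The next lemma is the main step.

\smallskip

{\sc Lemma \fact} {\it Suppose that $A,B\in\U(n)$ agree on a hyperplane
of $\C^n$, that $\det A=e^{is}$, $\det B=e^{it}$, and that $s\le t$.
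Then $\Arg[A,s]\le\Arg[B,t]$.}

\smallskip

{\sc Proof.} Let $(\alpha_j)$, $(\beta_j)$ be the corresponding
two-sided sequences, and suppose $\beta_k<\alpha_k$. The differences
$\beta_j-\alpha_j$ have period $n$, and their sum over a period is
$t-s\ge0$. Hence $\beta_l>\alpha_l$ for some $l$ with $k<l<k+n$, and
$$
\alpha_k\le\dots\le\alpha_l\;<\;
\beta_l\le\dots\le\beta_{k+n}\;<\;\alpha_k+2\pi .
$$
So the $l-k+1$ eigenvalues $e^{i\alpha_k},\dots,e^{i\alpha_l}$ of $A$
and the $n+k-l+1$ eigenvalues $e^{i\beta_l},\dots,e^{i\beta_{k+n}}$ of
$B$ lie on disjoint closed arcs. Some chord of the circle strictly
separates these arcs.

Let $X$ and $Y$ be spanned by orthonormal eigenvectors for the first
and the second list respectively. Since $\dim X+\dim Y=n+2$, the space
$X\cap Y$ contains a unit vector $v$ of our hyperplane. The number
$\langle Av,v\rangle=\langle Bv,v\rangle$ is then a convex combination
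of each of the two lists. It lies strictly on both sides of the chord,
which is absurd. \kvadrat

\medskip

{\bf \punct Lidskii inequalities for phases.}

\smallskip

{\sc Lemma \fact} {\it Let $U,V\in\U(n)$ and $\det U=e^{is}$. Let $V$
have the eigenvalues $e^{ix_1},\dots,e^{ix_n}$, where
$x_1\ge\dots\ge x_n$ are real. Put $\alpha=\Arg[U,s]$ and
$\beta=\Arg[UV,s+\sum x_j]$. Then for every set $J$ of $k\ge1$ indices}
$$
\sum_{j\in J}(\beta_j-\alpha_j)\le x_1+\dots+x_k .
$$

{\sc Proof.} Work in an orthonormal eigenbasis of $V$. For $y\in\R^n$
define
$$
F(y)=\Arg\bigl[\,U\,{\rm diag}(e^{iy_1},\dots,e^{iy_n}),\
s+\textstyle\sum y_j\,\bigr],
$$
so that $\alpha=F(0)$ and $\beta=F(x)$. Write ${\bf1}=(1,\dots,1)$. By
the definition of $\Arg$,
$$
\textstyle\sum F_j(y)=s+\sum y_j,\qquad F(y+c{\bf1})=F(y)+c{\bf1} .
$$
Moreover, $y\le y'$ implies $F(y)\le F(y')$: raise the coordinates one
at a time and apply Lemma 2.

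Now put $z_j=\max(x_j-x_k,0)$. Since $x\le z+x_k{\bf1}$ and $0\le z$, we
have $\beta\le F(z)+x_k{\bf1}$ and $\alpha\le F(z)$. Therefore
\begin{align*}
\sum_{j\in J}(\beta_j-\alpha_j)
&\le kx_k+\sum_{j\in J}\bigl(F_j(z)-\alpha_j\bigr)
 \le kx_k+\sum_{j=1}^n\bigl(F_j(z)-\alpha_j\bigr)\\
&=kx_k+\sum_{j=1}^n z_j=x_1+\dots+x_k .\tag*{$\boxtimes$}
\end{align*}

{\bf \punct Proof of Theorems A and B.}
Apply Lemma 3 with $s=0$ to
$$
U=R_LR_M,\qquad V=R_MR_N,\qquad UV=R_LR_N .
$$
By Lemma 1 we may take for $x$ the decreasing rearrangement of
$2\widehat\psi$. Then $\sum x_j=0$, so $\alpha=2\widehat\phi$ and
$\beta=2\widehat\theta$. Put $\delta=\theta-\phi$. For each $j$, the
vector $\beta-\alpha=2\widehat\delta$ has a pair of coordinates
$\pm2\delta_j$. Choosing a nonnegative one from each pair, we get
\begin{equation}\label{major}
\sum_{j\in J}|\delta_j|\le\psi_{p-k+1}+\dots+\psi_p
\qquad\mbox{for all } J\subset\{1,\dots,p\},\quad |J|=k .
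\end{equation}

Suppose that $\delta\notin{\cal Z}$. Then there is $c\in\R^p$ with
$\langle c,\delta\rangle>\langle c,u\rangle$ for all $u\in{\cal Z}$.
Acting on $c$ and $\delta$ by one element of $W_p$ preserves both this
property and (\ref{major}). So we may assume
$0\le c_1\le\dots\le c_p$. With $c_0=0$, summation by parts and
(\ref{major}) give
$$
\langle c,\psi-\delta\rangle
=\sum_{m=1}^p(c_m-c_{m-1})\sum_{j=m}^p(\psi_j-\delta_j)\ge0 .
$$
This contradicts $\psi\in{\cal Z}$, and Theorem B is proved.

A $W_p$-invariant norm $\ell$ is at most $\ell(\psi)$ on $\cal Z$. Hence
$$
\ell(\theta)\le\ell(\phi)+\ell(\theta-\phi)\le\ell(\phi)+\ell(\psi),
$$
which is the triangle inequality for $d$. By (\ref{bases}), $d$ is
symmetric and $\Ort(n)$-invariant, and it vanishes exactly when $L=M$.
Theorem A follows. \kvadrat

\medskip

{\bf \punct Finsler metrics.}
We also recover the distance formula of \cite{Ner}. A tangent vector to
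$\G$ at $L$ is an operator $H:L\to L^\bot$. Let $\rho(H)\in\R^p$ be the
vector of its singular values.

\smallskip

{\sc Corollary \fact} {\it If a tangent vector $H$ is given the length
$\ell(\rho(H))$, then $d(L,M)$ is the least length of a piecewise smooth
curve from $L$ to $M$.}

\smallskip

{\sc Proof.} The graph of an operator $T:L\to L^\bot$ makes the angles
$\arctan\rho_j(T)$ with $L$. So on a smooth curve $M(t)$ we have
$$
d\bigl(M(t),M(t+\epsilon)\bigr)
=\epsilon\,\ell\bigl(\rho(M'(t))\bigr)+o(\epsilon),\qquad\epsilon\to+0 .
$$
By Theorem A, the upper right derivative of the continuous function
$d(M(0),M(t))$ is at most the speed of the curve. Thus no curve from $L$
to $M$ is shorter than $d(L,M)$. Equality is attained by turning each
$e_j$ to $f_j$ inside $E_j$ with angular velocity $\phi_j$, for
$0\le t\le1$. \kvadrat

\medskip

{\bf \punct Other symmetric spaces.}
a) {\it Complex and quaternionic Grassmannians.} Over $\C$ the proof
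needs no change; in Lemma 1 each plane $E_j$ is replaced by its
complexification. A quaternionic subspace is a complex subspace of twice
the dimension, and each angle is then repeated twice. Inequality
(\ref{major}) for $k$ such pairs, divided by $2$, is (\ref{major}) for
the quaternionic angles. So Theorems A and B hold in both cases.

\smallskip

b) {\it The unitary group.} In Lemma 3 we have
$\sum(\beta_j-\alpha_j)=\sum x_j$. Repeat the separation argument of
Section 7 with permutations only. Now $c_1$ may be negative, but it is
multiplied by zero. Hence $\beta-\alpha$ lies in the convex hull of the
permutations of $x$. This is the Nudelman--Shvartsman theorem \cite{NS},
here with no restriction on the size of the phases.

\medskip

{\bf \punct Earlier work.}
a) Theorems A and B and Corollary 4 are due to Neretin \cite{Ner}. He
differentiates the angles along a geodesic and estimates the derivative
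by the theorems of Birkhoff and Ky Fan. This is done for subspaces in
general position, with a separate argument at the points where angles
collide or reach $0$ or $\pi/2$. Sections 3--7 use no derivatives,
limits or genericity, and quote no eigenvalue inequality.

\smallskip

b) Inequalities (\ref{major}) were also proved by Qiu, Zhang and Li
\cite[Theorem 3.2]{QZL}; see \cite{KA} for this statement and its
analogues for sines and cosines. As I recall, \cite{QZL} also passes
through phases of unitary matrices.

\smallskip

c) Inequalities for the phases of a product go back to \cite{NS} and to
Thompson \cite{Th1}. The short modern derivations of such inequalities
and of the related metrics \cite{CLPS}, \cite{ALV} quote Thompson's
exponential formula \cite{Th2}, whose proof rests on Horn's conjecture.
Chau and Lam \cite{CL} treat the extreme phases by an elementary
argument, locating $\langle Av,v\rangle$ as we do in Lemma 2. I rely on
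\cite{CL} and \cite{KA} for the contents of \cite{NS}, \cite{Th1} and
\cite{QZL}, which I have not had at hand.

\smallskip

d) Lemma 1 is classical, and the embedding $L\mapsto R_L$ is used for
angular metrics in \cite{ALV}. Conditions (\ref{alcove}) with $s=0$
describe the usual Weyl alcove, see \cite{AW}. The passage from
(\ref{major}) to the convex hull is standard in the theory of
majorization \cite{MO}.

\smallskip

e) Lemma 2 is a form of the known interlacing of eigenvalues under
unitary perturbations of rank one, see for instance
\cite[Lemma 2.1]{CP}. The truncation at $x_k$ in Lemma 3 is the device
by which Li and Mathias \cite{LM} proved the Hermitian Lidskii theorem
and its multiplicative version.

\smallskip

f) What this note contributes is the way these ideas are joined.
Numbering the phases by the determinant turns interlacing into a
monotonicity valid for all unitary matrices, and this is what the
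argument of \cite{LM} requires. For a product of two reflections the
same numbering already lists the Jordan angles in order, so no reduction
modulo $2\pi$ and no rearrangement is needed afterwards.

\end{document}
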